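\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\dtv}{\operatorname{d}_{\mathrm{TV}}}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\norm}[1]{\lVert #1\rVert_1}

\title{Correcting Monotonicity by Random Binary Search}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A sampling corrector turns access to a distribution that nearly has some
property into samples from a nearby distribution that has it exactly. Canonne,
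Gouleakis and Rubinfeld showed that, when the cumulative distribution function
can be queried, monotonicity is cheaper to correct than to learn: for a
distribution on $[n]$ that is $\eps$-close to monotone, $m$ corrected samples
cost $O(\sqrt{m\log n/\eps})$ queries in expectation.

We give a short, self-contained proof of this theorem. The corrector is a
rejection sampler built around a binary search with random pivots. It also
gives a stronger bound: each corrected sample costs a \emph{constant} expected
number of queries, independent of both $n$ and $\eps$.
\end{abstract}

\section{Introduction}

Data that ought to follow a monotone distribution, such as counts of events by
distance from their source, often follows one only approximately. An algorithm
that relies on monotonicity then needs its input repaired. One repair is to
learn the whole distribution and to sample from a monotone approximation of it.
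Canonne, Gouleakis and Rubinfeld~\cite{CGR} introduced \emph{sampling
correctors} and asked whether something cheaper is possible. Their main theorem
on this question~\cite[Section~6.3]{CGR} says that it is, at every error level,
given queries to the cumulative distribution function (cdf). In this work we
prove that theorem by a simpler route.

\subsection{The model}

A distribution $D$ on $[n]=\{1,\dots,n\}$, $n\ge2$, is \emph{monotone} if
$D(1)\ge\dots\ge D(n)$. Distances are in total variation,
$\dtv(D,D')=\frac12\norm{D-D'}$, and $\opt$ denotes the distance from $D$ to a
nearest monotone distribution. With \emph{Cumulative Dual access}~\cite{CR}, a
query either draws an independent sample from $D$ or returns
$D(1)+\dots+D(i)$ for a chosen $i$. Two cdf queries therefore evaluate $D(i)$.

A \emph{sampling corrector for monotonicity} with parameters $\eps,\eps_1,m$
has such access to a distribution $D$ with $\opt\le\eps$. It must output $m$
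independent samples from one monotone distribution $\tilde D$ satisfying
$\dtv(D,\tilde D)\le\eps_1$. The definition in~\cite{CGR} allows a probability
of failure, which will be zero here. As in their theorem, only queries are
counted, and the algorithm may use its own randomness freely.

\subsection{Our results}

The theorem of~\cite{CGR} states that for all $\eps\in(0,1]$ and $m\ge1$ there
is such a corrector with $\eps_1=O(\eps)$ (their constant is $26$) that makes
$O(\sqrt{m\log n/\eps})$ queries in expectation. Theorem~\ref{thm:main} obtains
$\eps_1=12\eps$ with
\[
  O\Big(\min\Big\{m,\frac{\log n}{\eps}\Big\}\Big)
\]
queries in expectation. This implies their statement, since the minimum of two
positive numbers is at most their geometric mean. The bound $O(\log n/\eps)$ is
the familiar cost of learning. The bound $O(m)$ comes from
Algorithm~\ref{alg}, which has no preprocessing, keeps no state between samples,
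and does not need to know $\eps$.

\subsection{Open problems}

Our bound holds in expectation. How many queries does a corrected sample
require in the worst case? It would also be interesting to know whether other
shape constraints, such as log-concavity, can be corrected at constant expected
cost.

\subsection{Previous work}

The only earlier proof we know of is the original one. It groups the buckets of
Birg\'e's decomposition~\cite{Bir} into superbuckets, and solves linear programs
both across and within them. It then repairs the boundaries between
superbuckets by water-filling, paid for from budgets whose unused part is
returned by rejection sampling. The analysis has to show that these local
repairs fit together, and follows the error through several intermediate
distributions. We keep the use of rejection sampling but make no local repairs:
our output is a mixture of uniform distributions on prefixes, and so is
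monotone automatically.

Several of our ingredients are classical. The description of monotone densities
as such mixtures is due to Khinchine~\cite{Khi}. Drawing a random height under
a density, and exploring the level set by doubling and random shrinking, is the
basis of Neal's slice sampler~\cite{Nea}. Refining a bound only until a
rejection test is decided is standard in random variate generation~\cite{Dev}.
Binary search was used to test monotonicity by Erg\"un et al.~\cite{EKKRV}, and
with random pivots by Dixit et al.~\cite{DRTV}. The result closest to our
Lemma~\ref{lem:search} that we know of is by Biedl et al.~\cite{Fun}, who find
the expected endpoint of a binary search in a random permutation; in our lemma
the input is arbitrary and the pivots are random. We also use two familiar
principles: swapping an inverted pair does not increase the distance to a
monotone function (see e.g.~\cite{LRV}), and $L_1$ distances decompose over
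level sets (see e.g.~\cite{BRY}). Finally, Canonne~\cite{Can} showed that
\emph{testing} monotonicity with Cumulative Dual access has cost independent
of~$n$.

\section{Preliminaries}

\paragraph{Densities.}
We write $|S|$ for the length or area of a set $S$, and $\triangle$ for
symmetric difference. The \emph{density} of $D$ is the function $f$ on
$(0,\infty)$ with $f(x)=D(\lceil x\rceil)$ for $x\le n$ and $f(x)=0$ for $x>n$.
Evaluating $f$ takes at most two cdf queries. To sample from $f$, subtract a
uniform number in $[0,1)$ from a sample of $D$.

We say that a height $t\ge0$ \emph{separates} two numbers $\alpha,\beta\ge0$ if
exactly one of them exceeds $t$. The set of such heights has length
$|\alpha-\beta|$.

\paragraph{Correcting by learning.}
For large $m$ we use the following standard consequence of Birg\'e's
decomposition~\cite{Bir} (see also~\cite{Can,CGR}). We include a proof for
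completeness.

\begin{fact}\label{fact:learn}
Suppose $\opt\le\eps$, where $\eps\in(0,1]$. With at most
$\ell=1+\lfloor\log_{1+\eps}n\rfloor=O(\log n/\eps)$ cdf queries, one can find a
monotone distribution $\tilde D$ with $\dtv(D,\tilde D)\le5\eps$.
\end{fact}
\begin{proof}
Split $[n]$ into the buckets
$B_k=\{i\in[n]:(1+\eps)^k\le i<(1+\eps)^{k+1}\}$, $0\le k<\ell$. Let $\Phi$ be
the linear map that averages a distribution over each nonempty bucket. It does
not increase distances, and $\ell$ cdf queries determine $\Phi(D)$.

The uniform distribution on $[h]$ is changed by $\Phi$ only on a bucket $B_k$
containing both $h$ and $h+1$, and it gives such a bucket weight
$(h+1-\min B_k)/h\le\eps$. A monotone distribution $M$ is a mixture of these
uniform distributions, so $\dtv(\Phi(M),M)\le\eps$. Taking $M$ nearest to $D$,
we get $\dtv(\Phi(D),M)\le2\eps$. A monotone $\tilde D$ nearest to $\Phi(D)$ is
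therefore within $4\eps$ of $M$, and within $5\eps$ of $D$.
\end{proof}

\section{A warmup: binary search in an unsorted set}

Let $S\subseteq(0,\infty)$ be a finite union of intervals, and let
$I_0=(a_0,b_0]$ with $0<a_0<b_0$. The \emph{random search} for $S$ in $I_0$
proceeds as though $S$ were a prefix $(0,h]$ and we were looking for $h$. Given
$I_k=(a_k,b_k]$, it draws a uniform pivot $v\in I_k$ and sets
\[
  I_{k+1}=(v,b_k]\ \text{ if } v\in S,
  \qquad
  I_{k+1}=(a_k,v]\ \text{ if } v\notin S.
\]
The longer of the two pieces has expected length $\frac34|I_k|$, so
\begin{equation}\label{eq:shrink}
  \E|I_k|\le(3/4)^k\,|I_0|.
\end{equation}
Hence $a_k$ and $b_k$ almost surely have a common limit $R$, the \emph{outcome}
of the search. When $S$ is only close to a prefix, the search does not amplify
the error:

\begin{lemma}\label{lem:search}
For every $h\in[a_0,b_0]$, we have
$\E|R-h|\le\big|I_0\cap(S\,\triangle\,(0,h])\big|$.
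\end{lemma}
\begin{proof}
Let $S_k=(0,a_k]\cup(S\cap I_k)$ and $\Delta_k=|S_k\,\triangle\,(0,h]|$, so that
the claimed bound is $\Delta_0$. Call a pair $u<w$ of points of $I_k$ an
\emph{inversion} if $u\notin S$ and $w\in S$. In passing from $S_k$ to
$S_{k+1}$, a pivot $w\in S$ inserts exactly the points $u$ that form an
inversion with it, and a pivot $u\notin S$ deletes exactly the points $w$ that
form an inversion with it. Per unit length, inserting $u$ changes $\Delta_k$ by
$\sgn(u-h)$, and deleting $w$ changes it by $-\sgn(w-h)$. As the pivot is
uniform,
\[
  \E[\Delta_{k+1}-\Delta_k\mid I_k]
  =\frac1{|I_k|}\iint_{\text{inversions }(u,w)}
     \big(\sgn(u-h)-\sgn(w-h)\big)\,du\,dw\;\le\;0,
\]
because $u<w$. Thus $\E\Delta_k\le\Delta_0$ for all $k$. The sets $S_k$ and
$(0,R]$ agree outside $I_k$, so $|R-h|\le\Delta_k+|I_k|$. Take expectations and
let $k\to\infty$, using~\eqref{eq:shrink}.
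\end{proof}

\section{Correcting with Cumulative Dual access}

\begin{theorem}\label{thm:main}
For all $\eps\in(0,1]$ and $m\ge1$, monotonicity has a sampling corrector with
$\eps_1=12\eps$ which, given Cumulative Dual access, outputs $m$ samples using
an expected number of queries
\[
  O\big(\min\{m,\log n/\eps\}\big)\le O\big(\sqrt{m\log n/\eps}\big).
\]
\end{theorem}

\subsection{Overview and discussion}

Suppose first that the density $f$ of $D$ is monotone, and draw a uniform point
$(x,t)$ under its graph. The level set $\{f>t\}$ is a prefix $(0,h]$, and $x$ is
uniform in it. So with probability $1/2$, whatever the value of $t$, we have
$f(2x)\le t$, which tells us that $x\le h<2x$. We can then recover a sample
from $f$ by proposing a uniform $y\in(0,2x]$ and accepting it if $y\le h$.

For a general $f$ we do the same, replacing $h$ by the outcome $R$ of a random
search for $\{f>t\}$ in $(x,2x]$. The accepted values of $y$ still form a
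prefix, so the output is monotone, and Lemma~\ref{lem:search} keeps it close to
$D$. We never need to compute $R$. It is enough to know on which side of it $y$
lies, and on average two pivots settle this.

\subsection{Sampling procedure}

\begin{algorithm}[H]
\caption{One round. Independent rounds are run until one produces an output.}
\label{alg}
\begin{algorithmic}[1]
\State Draw $x\sim f$. Then draw $t\in[0,f(x))$ and $y\in(0,2x]$ uniformly and
       independently.
\State\label{step:bracket} If $f(2x)>t$, end the round with no output.
       Otherwise set $a\gets x$ and $b\gets 2x$.
\While{$a<y\le b$}
  \State Draw $v\in(a,b]$ uniformly. If $f(v)>t$ set $a\gets v$; otherwise set
         $b\gets v$.
\EndWhile
\State If $y\le a$, output $\lceil y\rceil$. Otherwise end the round with no
       output.
\end{algorithmic}
\end{algorithm}

\subsection{Analysis}

The pair $(x,t)$ has density $1$ on the region under the graph of $f$, and it
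passes Step~\ref{step:bracket} exactly when it lies in
\[
  A_f=\{(x,t):\ x>0,\ f(2x)\le t<f(x)\}.
\]
Fix such a pair. The loop runs the random search for $\{f>t\}$ in $I_0=(x,2x]$
until $y\notin I_k$. Imagine the search continued forever, and let
$R_{x,t}\in[x,2x]$ be its outcome. This search is independent of $y$, and almost
surely $y$ is accepted if and only if $y<R_{x,t}$. Hence a round produces an
output with probability $p=\norm{g}$, and the accepted $y$ has density $g/p$,
where
\begin{equation}\label{eq:g}
  g(y)=\iint_{A_f}\frac{\Pr[\,y<R_{x,t}\,]}{2x}\,dx\,dt\qquad(y>0).
\end{equation}
The output distribution $\tilde D(i)=\frac1p\int_{i-1}^i g$ depends on $D$
alone.

\begin{claim}\label{claim:queries}
We have $p\ge1/4$, and one output takes at most $4$ samples and $16$ evaluations
of $f$ in expectation.
\end{claim}
\begin{proof}
A round passes Step~\ref{step:bracket} with probability
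$|A_f|\ge\int_0^\infty(f(x)-f(2x))\,dx=\frac12$. It then accepts whenever
$y\le x$, so $p\ge\frac14$. The $(k+1)$st pivot is drawn only if $y\in I_k$,
which by~\eqref{eq:shrink} has probability at most $\frac12(3/4)^k$. These
bounds sum to $2$. Counting $f(x)$ and $f(2x)$, a round thus takes one sample
and at most $4$ evaluations in expectation. Round $j$ is run with probability
$(1-p)^{j-1}$, independently of its own random choices, so the total expected
cost is $1/p\le4$ times that of a round.
\end{proof}

\begin{claim}\label{claim:monotone}
$\tilde D$ is a monotone distribution on $[n]$.
\end{claim}
\begin{proof}
The integrand in~\eqref{eq:g} is non-increasing in $y$, hence so is $g$. The
algorithm maintains $f(a)>t\ge0$, so an accepted $y$ satisfies $y\le a\le n$.
\end{proof}

\begin{lemma}\label{lem:distance}
$\dtv(D,\tilde D)\le12\,\opt$.
\end{lemma}
\begin{proof}
Let $M$ be a monotone distribution nearest to $D$, let $q$ be its density, and
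put $\eta=\norm{f-q}=2\,\opt$. Write $\{q>t\}=(0,h_t]$, and define $A_q$ in the
same way as $A_f$. Then $A_q=\{(x,t):t\ge0,\ h_t/2<x\le h_t\}$. The integral
$\int_{h/2}^h\frac{dx}{2x}$ equals $c=\frac{\ln2}2$ for every $h>0$, and
$y\le h_t$ is equivalent to $t<q(y)$. Therefore
\begin{equation}\label{eq:q}
  c\,q(y)=\iint_{A_q}\frac{\mathbf 1[\,y\le h_t\,]}{2x}\,dx\,dt .
\end{equation}
We bound $\norm{g-cq}$ by comparing \eqref{eq:g} with~\eqref{eq:q}, one pair
$(x,t)$ at a time.
\begin{itemize}
\item \emph{Pairs in $A_f\,\triangle\,A_q$.} The one integrand present is at
most $\frac1{2x}$ and vanishes for $y>2x$, so its $L_1$ norm in $y$ is at most
$1$. For such a pair, $t$ separates $f(x)$ from $q(x)$, or $f(2x)$ from $q(2x)$.
These pairs thus contribute at most
\[
  |A_f\,\triangle\,A_q|
  \le\int_0^\infty\big(|f(x)-q(x)|+|f(2x)-q(2x)|\big)\,dx=\tfrac32\eta .
\]
\item \emph{Pairs in $A_f\cap A_q$.} The two integrands are at $L_1$ distance at
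most $\frac1{2x}\E|R_{x,t}-h_t|$. Since $x\le h_t<2x$, Lemma~\ref{lem:search}
gives
\[
  \E|R_{x,t}-h_t|
  \le\big|\{v\in(x,2x]:\ t\text{ separates }f(v)\text{ from }q(v)\}\big|.
\]
Integrating the right-hand side over all $t\ge0$ gives $\int_x^{2x}|f-q|$. These
pairs thus contribute at most
\[
  \int_0^\infty\frac1{2x}\int_x^{2x}|f(v)-q(v)|\,dv\,dx
  =\int_0^\infty|f(v)-q(v)|\int_{v/2}^{v}\frac{dx}{2x}\,dv=c\eta .
\]
\end{itemize}
Dividing by $c$, we get $\norm{g/c-q}\le(1+3/\ln2)\,\eta\le11\,\opt$. Moreover,
$\norm{g/p-g/c}=|1-p/c|\le\norm{g/c-q}$, because $\norm{g}=p$ and $\norm{q}=1$.
Rounding $y$ up cannot increase total variation distance, so
\[
  \dtv(\tilde D,M)\le\tfrac12\norm{g/p-q}\le\norm{g/c-q}\le11\,\opt .
\]
Adding $\dtv(M,D)=\opt$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\ell$ be as in Fact~\ref{fact:learn}. If $m\le\ell$, generate $m$ outputs
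independently with Algorithm~\ref{alg}. By Claim~\ref{claim:monotone} and
Lemma~\ref{lem:distance}, they come from one monotone distribution within
$12\eps$ of $D$. By Claim~\ref{claim:queries}, they cost at most $4m$ samples
and $32m$ cdf queries in expectation. If $m>\ell$, apply Fact~\ref{fact:learn}
and draw all $m$ samples from the distribution it finds. In both cases the
expected number of queries is at most $36\min\{m,\ell\}\le36\sqrt{m\ell}$.
\end{proof}

\begin{remark}[On the type of access]
Algorithm~\ref{alg} uses the cdf only to evaluate $D$, so its constant bound
also holds given just samples and queries to the probability mass function.

In the other direction, it is noted in~\cite{CGR} that their bound needs only
cdf queries and no samples. This also follows from our proof.
Fact~\ref{fact:learn} draws no samples, so assume $m\le\ell$, and run
Algorithm~\ref{alg} on $\Phi(D)$. This distribution is within $\eps$ of the
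monotone $\Phi(M)$ and within $3\eps$ of $D$, which gives $\eps_1=15\eps$.
Evaluating it takes two cdf queries. To sample from it, query the cdf once and
for all at the end of every $L$th bucket, where $L=\lceil\sqrt{\ell/m}\,\rceil$.
A sample is then obtained by picking a group of at most $L$ buckets according
to its known weight, and querying the buckets of that group. The expected total
is $O(\ell/L+mL)=O(\sqrt{m\log n/\eps})$.
\end{remark}

\end{document}
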